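# A short proof that nut graphs have more edge orbits than vertex orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bašić, Fowler and Pisanski proved that every nut graph has more edge orbits than vertex orbits. We derive this in a few lines from the definition: the incidence map from invariant vertex functions to invariant edge functions is injective, and the kernel vector supplies a nonzero function orthogonal to its image. We also give an independent short proof by the handshake lemma. The first proof extends to a larger class of graphs of nullity one. The second, combined with known constructions, determines the possible numbers of vertex and arc orbits of a nut graph.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with adjacency matrix $A$. It is a *nut graph* if $|V|\ge 2$ and the real kernel of $A$ is spanned by a single vector with no zero entry [7]. Write $o_v(G)$ and $o_e(G)$ for the numbers of orbits of $\operatorname{Aut}(G)$ on vertices and on edges.

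**Theorem 1** (Bašić, Fowler and Pisanski [3]). *Every nut graph $G$ satisfies $o_e(G)\ge o_v(G)+1$.*

In particular, no nut graph is edge-transitive.

### Previous work

Buset [5] showed that $o_e\ge o_v-1$ for all connected graphs. Theorem 1 is best possible: Bašić and Damnjanović [1], extending constructions in [3], realised every pair $(o_v,o_e)$ that it allows.

The only earlier proof of Theorem 1 that I know is the original one; the later papers [1, 6] quote the result. That proof has three stages.

1. It forms a simple graph on the vertex orbits. Since nut graphs are connected and non-bipartite, it reduces to the cases where this graph is a tree or has exactly one cycle, which is odd.
2. It handles leaves of this graph with a lemma on the sums of kernel entries over orbits. The lemma produces a sign-reversing automorphism, whose action on four sign patterns of edges is then examined.
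3. It handles the remaining odd cycle by a parity argument with "like" and "unlike" edges.

### What is new

The main contribution is the proof in Section 2, which replaces all three stages by one dimension count. It needs no quotient graph and no case distinction. It uses no earlier result on nut graphs, not even that they are connected or non-bipartite.

Comparing orbit numbers through an incidence matrix is a classical method; see Block [4] and, for graphs, Siemons [8]. By itself it gives only $o_e\ge o_v$ here. The new observation is that, for a kernel vector $x$, the edge function $uv\mapsto x_ux_v$ is both invariant and orthogonal to the image of the incidence map. This makes the inequality strict.

Section 3 gives a second complete proof, by counting. Section 4 contains two by-products: Theorem 1 under a weaker hypothesis, and the answer to a problem on arc orbits posed in [1]. Section 2 depends on neither of these sections.

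## 2. The proof

Let $x$ span $\ker A$, so that
$$\sum_{u\sim v}x_u=0\qquad\text{for every } v\in V. \tag{1}$$
Two facts follow at once from the definition.

- **(a)** Every automorphism sends $x$ to $\pm x$, since it preserves both $\ker A$ and Euclidean length.
- **(b)** No vertex is isolated, since its indicator vector would be a nonzero kernel vector with a zero entry.

**Proof of Theorem 1.** Let $U$ and $W$ be the spaces of real functions on $V$ and on $E$, respectively, that are constant on orbits. Their dimensions are $o_v(G)$ and $o_e(G)$. It suffices to show that the linear map
$$T\colon U\to W,\qquad (Tf)(uv)=f(u)+f(v),$$
is injective but not surjective.

*Injective.* If $Tf=0$, then for every vertex $v$,
$$\sum_{u\sim v}f(u)x_u=-f(v)\sum_{u\sim v}x_u=0 .$$
So the vector $(f(u)x_u)_{u\in V}$ lies in $\ker A$ and is a multiple of $x$. As $x$ has no zero entry, $f$ is constant. By (b) there is an edge, so $Tf=0$ forces $f=0$.

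*Not surjective.* The function $w(uv)=x_ux_v$ is nonzero, and it lies in $W$ by (a). It is orthogonal to every $Tf$, because
$$\sum_{uv\in E}\bigl(f(u)+f(v)\bigr)x_ux_v=\sum_{v\in V}f(v)\,x_v\sum_{u\sim v}x_u=0. \tag{2}$$
Hence $w$ is not in the image of $T$. ∎

The proof applies unchanged to the orbits of any subgroup of $\operatorname{Aut}(G)$. A computation equivalent to a special case of (2) appears, for a different purpose, in [2, Section 3].

## 3. A second proof, by counting

The like and unlike edges below, and their alternation around a cycle, come from the last stage of the proof in [3]. The difference is that we keep one quotient edge for each edge orbit. The handshake lemma then makes the first two stages unnecessary.

Call an edge $uv$ of a nut graph *like* if $x_ux_v>0$, and *unlike* if $x_ux_v<0$. By (a), automorphisms preserve these two types. By (b), each sum in (1) is nonempty, so it has terms of both signs. Therefore:

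- **(c)** Every vertex lies on a like edge and on an unlike edge.

**Second proof of Theorem 1.** Let $Q$ be the multigraph whose vertices are the vertex orbits and whose edges are the edge orbits, where the orbit of $uv$ joins the orbits of $u$ and $v$. A loop contributes two to the degree. By (c), every vertex of $Q$ meets a like edge and an unlike edge, so it has degree at least two.

Suppose that $o_e(G)\le o_v(G)$. The degrees in $Q$ sum to $2o_e(G)$, so all of them equal two. Thus $Q$ is a disjoint union of cycles, possibly of length two, along which like and unlike edges alternate. These cycles are even, so $Q$ is bipartite, and hence so is $G$.

Now replace $x$ by zero on one side of the bipartition. Every neighbourhood lies within one side, so (1) still holds. This gives a nonzero kernel vector with a zero entry, a contradiction. ∎

## 4. Two by-products

### 4.1 A weaker hypothesis

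For a connected graph, the first proof needs only two adjacent nonzero entries of $x$.

**Theorem 2.** *Let $G$ be a connected graph such that $\ker A$ is spanned by a vector $x$. If $x_ax_b\neq0$ for some edge $ab$, then $o_e(G)\ge o_v(G)+1$.*

**Proof.** Define $T$ and $w$ as in Section 2. Fact (a) and identity (2) still hold, and $w(ab)\ne0$. So $T$ is not surjective.

If $Tf=0$, then as before there is a constant $c$ with $f(u)x_u=cx_u$ for all $u$. Hence $f(a)=f(b)=c$, and $f(a)+f(b)=0$ gives $f(a)=0$. Since $f(u)=-f(v)$ on every edge and $G$ is connected, $f=0$. So $T$ is injective. ∎

The condition on the edge $ab$ cannot be dropped, even for non-bipartite graphs. The graph $K_4$ minus an edge has $o_v=o_e=2$. Its kernel is spanned by the vector with entries $1,-1$ on the two nonadjacent vertices and $0$ elsewhere.

### 4.2 Arc orbits

An *arc* is an ordered pair of adjacent vertices. Let $o_a(G)$ be the number of arc orbits. In Section 5 of the arXiv version of [1], Bašić and Damnjanović ask which pairs $(o_v,o_a)$ occur for nut graphs. Fact (c) gives a necessary condition, and the constructions of [1] and [3] show that it is sufficient.

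**Theorem 3.** *Let $r$ and $k$ be positive integers. There is a nut graph with $o_v=r$ and $o_a=k$ if and only if $k\ge 2r$.*

**Proof.** *Necessity.* All arcs in one orbit have their tails in the same vertex orbit and have the same type, like or unlike. By (c), both types occur at each vertex orbit. Hence $o_a\ge2o_v$.

*Sufficiency for odd $r=2t+1$.* We use two results of [1].

- For each $m\ge2$ there is a vertex-transitive nut graph with $o_e=o_a=m$ [1, Theorem 5].
- For $t\ge1$, subdividing every edge in one edge orbit of such a graph $4t$ times gives a nut graph with $o_v=2t+1$ and $o_a=4t+m$ [1, the lemma of Section 4].

Take $m=k-4t=k-2r+2\ge2$, and omit the subdivision if $t=0$.

*Sufficiency for even $r$.* We count arc orbits in the multiplier construction of [3]. Put $m=k-2r+1\ge1$ and choose $n>3m$. Let $H$ be the graph on $\mathbb Z_n$ with edges $\{i,i+d\}$ for $1\le d\le m$. It is connected, $2m$-regular and vertex-transitive.

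Rotations and reflections act transitively on the arcs of $H$ with a given $d$. The ends of $\{i,i+d\}$ have exactly $2m-1-d$ common neighbours, so every automorphism preserves $d$. Thus $o_a(H)=m$.

Form $G$ by attaching $m$ cycles of length $2r-1\equiv3\pmod 4$ at every vertex of $H$. Each cycle shares only that vertex with the rest of the graph.

To see that $G$ is a nut graph, consider the equations $Ay=0$. On a cycle attached at $v$, the equations at the vertices of degree two say that the entries, starting from $v$, follow the pattern $p,q,-p,-q,\dots$ with $p=y_v$. The cycle closes up exactly when $q=-p$. All its entries are then $\pm y_v$, and both neighbours of $v$ on it carry $-y_v$. The remaining equations become
$$\sum_{u\sim_H v}y_u=2m\,y_v\qquad\text{for } v\in V(H).$$
As $H$ is connected and $2m$-regular, these hold exactly when $y$ is constant on $H$. So $G$ is a nut graph.

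In $G$, the vertices of $H$ have degree $4m$ and all others have degree two, so automorphisms of $G$ preserve $H$. Conversely, every automorphism of $H$ extends to $G$, and the cycles at each vertex can be permuted and reflected freely. The vertex orbits are therefore classified by the distance $0,1,\dots,r-1$ from $H$.

Likewise, the orbits of arcs outside $H$ are classified by the distances of tail and head from $H$. The possible pairs are $(i,i+1)$ and $(i+1,i)$ for $0\le i\le r-2$, together with $(r-1,r-1)$. Hence $o_v(G)=r$ and $o_a(G)=m+(2r-1)=k$. ∎
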